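\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fk}{\mathbf{k}}
\newcommand{\Fp}{\mathbf{p}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{The Boltzmann equation for Bjorken flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of massless hard spheres in boost-invariant (Bjorken) expansion has a Knudsen number that is constant in time. Numerical work indicates that the gas forgets its initial state and approaches a non-equilibrium state, called the hydrodynamic attractor. We construct this state, as a self-similar solution of the full nonlinear relativistic Boltzmann equation, at every Knudsen number. Its transverse momentum distribution has a power-law tail, whose exponent is an explicit function of the cooling rate. When the Knudsen number is below an absolute constant, the profile is unique and attracts every Bjorken-symmetric initial measure with positive energy and finite second moment, however far from equilibrium. Uniqueness and attraction at larger Knudsen numbers are left open.
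\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brief background}
{\it Bjorken flow} \cite{Bj} is the basic model for the matter created in a heavy-ion collision. The gas is homogeneous and isotropic in the transverse plane, and it expands along the beam axis in a boost-invariant way. Expansion drives it away from equilibrium and collisions drive it back. Heller and Spali\'nski \cite{HS} observed in a fluid model that solutions with very different data collapse onto a single non-equilibrium solution. This {\it hydrodynamic attractor} is widely used to explain why fluid dynamics describes such collisions; see the review \cite{JS}. The evidence for it comes from moment closures, relaxation-time models and simulations.

Denicol and Noronha \cite{DN} singled out the gas of massless hard spheres. Its collision rate and its expansion rate both decay like the inverse of the proper time, so the attractor should depend on one constant Knudsen number only. They found the attractor exactly for a fluid closure, and numerically for the Boltzmann equation. Two questions remain for the Boltzmann equation itself: whether such a state exists, and whether it attracts. To our knowledge neither has been answered for any positive Knudsen number. We answer the first for all Knudsen numbers, and the second for small Knudsen numbers and data of arbitrary size.

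\subsection{Boltzmann equation for Bjorken flow}
Let $\tau\geq\tau_0>0$ be the proper time and $p=(p_\perp,p_3)\in\R^2\times\R$ the momentum in the comoving frame. A particle has energy $|p|$ and velocity $\hat p=p/|p|$. For isotropic scattering with constant total cross section $\sigma$, the distribution $F(\tau,p)$ solves (cf.~\cite{Ba,CK})
\begin{equation}\label{be}
\pa_\tau F-\frac{p_3}{\tau}\pa_{p_3}F=\sigma\int_{\R^3}(1-c)\big[\lag F(p')F(p_*')\rag-F(p)F(p_*)\big]\,dp_*.
\end{equation}
Here $c=\hat p\cdot\hat p_*$, so $1-c$ is the M\o ller velocity. The bracket $\lag\cdot\rag$ is the average over $\om\in\mathbb S^2$, and
\begin{equation}\label{post}
p'=\tfrac12(P+S\om),\qquad p_*'=\tfrac12(P-S\om),
\end{equation}
where
$$
E=|p|+|p_*|,\quad P=p+p_*,\quad s=E^2-|P|^2=2|p||p_*|(1-c),\quad S=(sI+P\otimes P)^{1/2}.
$$
The vector $\om$ is the outgoing direction in the centre-of-momentum frame.

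We impose the Bjorken symmetry throughout. A function or measure is called {\it symmetric} if it is invariant under the orthogonal transformations of $p_\perp$ and under $p_3\mapsto-p_3$. For symmetric measures $f,g$, the gain term is defined by
\begin{equation}\label{gain}
\int\phi\,dQ^+(f,g)=\iint(1-c)\lag\phi(p')\rag\,df(p)\,dg(p_*),
\end{equation}
with the convention $c=0$ if $p=0$ or $p_*=0$.

\subsection{Moment equations and self-similar formulation}
By \eqref{be}, the density $n=\int F\,dp$ is proportional to $1/\tau$. Hence the Knudsen number
$$
\ka=\frac1{\sigma n\tau}
$$
is constant. Put $g=F/n$ and $t=\ka^{-1}\log(\tau/\tau_0)$. Since $\int\hat p\,dg=0$ by symmetry, \eqref{be} becomes
\begin{equation}\label{eq.g}
\pa_tg-\ka\,\pa_{p_3}(p_3g)+g=Q^+(g,g).
\end{equation}
A {\it solution} is a weakly continuous curve of symmetric probability measures that satisfies \eqref{eq.g} in the sense of distributions. We write
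$$
m_k(g)=\int|p|^k\,dg,\qquad m_\perp(g)=\int|p_\perp|\,dg,\qquad \chi(g)=\frac1{m_1(g)}\int\frac{p_3^2}{|p|}\,dg\in[0,1].
$$
The energy density is $nm_1$, and $\chi$ is the ratio of longitudinal pressure to energy density. The energy balance is
\begin{equation}\label{energy}
\frac{d}{dt}m_1(g)=-\ka\chi(g)\,m_1(g).
\end{equation}
Let $f(t)$ be the image of $g(t)$ under $p\mapsto3p/m_1(g(t))$. Then $m_1(f)=3$, which is the value for the J\"uttner equilibrium
$$
\mu(p)=\frac1{8\pi}e^{-|p|}.
$$
With $J_\beta=\operatorname{diag}(\beta,\beta,\beta-\ka)$, the rescaled solution satisfies
\begin{equation}\label{eq.f}
\pa_tf+\na\cdot(J_{\beta(t)}p\,f)+f=Q^+(f,f),\qquad\beta(t)=\ka\chi(f(t)).
\end{equation}
A {\it profile} is a symmetric probability measure $G$ with $m_1(G)=3$ and $m_2(G)<\infty$ such that, for some $\beta\in\R$,
\begin{equation}\label{eq.G}
\na\cdot(J_\beta p\,G)+G=Q^+(G,G).
\end{equation}
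Testing with $|p|$ shows that the {\it cooling rate} is $\beta=\ka\chi(G)$. Each profile gives a self-similar solution $F=nT^{-3}G(p/T)$ of \eqref{be}, with $T$ proportional to $\tau^{-\chi(G)}$.

\subsection{Main results}
The following number plays a central role:
\begin{equation}\label{beta0}
\beta_0=1-\frac{17\pi}{64}=0.16551\ldots<\frac16.
\end{equation}
The first theorem has no smallness assumption.

\begin{theorem}\label{thm1}
For every $\ka>0$ there exists a profile. Every profile $G$ has a density, and its cooling rate satisfies $0<\beta<\ka$ and $\beta\leq\beta_0$. Moreover, there is $C_G\in(0,\infty)$ such that
\begin{equation}\label{tail}
\lim_{\rho\to\infty}\rho^{k_*}G(\{|p_\perp|>\rho\})=\lim_{\rho\to\infty}\rho^{k_*}G(\{|p|>\rho\})=C_G,
\end{equation}
where
\begin{equation}\label{kstar}
k_*=\frac{1-\beta+\sqrt{1-6\beta+\beta^2}}{2\beta}>3.
\end{equation}
The longitudinal moments $\int|p_3|^k\,dG$ are finite for $0\leq k<k_*+\frac12$.
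\end{theorem}

\begin{remark}
We comment on Theorem \ref{thm1}.
\begin{itemize}
\item[(a)] At no positive Knudsen number does a profile have a thermal tail. Formula \eqref{kstar} ties the transverse spectrum to the longitudinal pressure through $\beta=\ka\chi(G)$.
\item[(b)] The bound on $\beta$ gives $\chi(G)\leq\beta_0/\ka$, while $\chi(\mu)=1/3$. For large $\ka$ the profiles are therefore strongly anisotropic.
\end{itemize}
\end{remark}

The second theorem describes the dynamics. Let
$$
w(p)=1+|p|^{3/2},\qquad\|u\|=\int w\,d|u|,\qquad\psi(p)=\frac{p_3^2}{|p|}-\frac{|p|}3,
$$
and let $L$ be the linearized collision operator on $L^2(\mu)$, defined in \eqref{def.L}.

\begin{theorem}\label{thm2}
There are absolute constants $K_0,\ka_0,\la>0$ with the following properties. Let $g_0$ be any symmetric probability measure with $0<m_2(g_0)<\infty$.
\begin{itemize}
\item[(i)] For every $\ka>0$, equation \eqref{eq.g} has a unique global solution with $g(0)=g_0$, and
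$$
\limsup_{t\to\infty}\frac{m_2(g(t))}{m_1(g(t))^2}\leq K_0,\qquad\liminf_{t\to\infty}e^{\beta_0t}m_1(g(t))>0.
$$
\item[(ii)] For $0<\ka\leq\ka_0$ there is exactly one profile $G$. There are constants $C,T_\infty\in(0,\infty)$, depending on $g_0$ and $\ka$, such that
\begin{equation}\label{conv}
\|f(t)-G\|+\big|e^{\beta t}m_1(g(t))-3T_\infty\big|\leq Ce^{-\la t}=C\Big(\frac{\tau_0}{\tau}\Big)^{\la/\ka},\qquad t\geq0.
\end{equation}
\item[(iii)] As $\ka\to0$, one has $\|G-\mu+\ka\mu L^{-1}\psi\|=o(\ka)$, and
\begin{equation}\label{NS}
\chi(G)=\frac13-\frac\ka3(\psi,L^{-1}\psi)_{L^2(\mu)}+o(\ka).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
We comment on Theorem \ref{thm2}.
\begin{itemize}
\item[(a)] The threshold $\ka_0$ does not depend on the data. No closeness to equilibrium, regularity or finite entropy is assumed. In particular, data concentrated on the plane $p_3=0$ are allowed. In the limit, the rescaling factor $T_\infty$ is the only trace of $g_0$.
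\item[(b)] Formula \eqref{NS} is the Navier--Stokes law for the longitudinal pressure, with shear viscosity $\frac{3T}{4\sigma}(\psi,L^{-1}\psi)_{L^2(\mu)}$. Together with \eqref{kstar} it gives $\ka k_*\to3$ as $\ka\to0$.
\item[(c)] The constant $\ka_0$ comes from a compactness argument and is not explicit. For $\ka>\ka_0$ we prove existence, the tail law and the bounds in {\rm(i)}, but neither uniqueness nor attraction. Perturbations that break the Bjorken symmetry are not treated.
\end{itemize}
\end{remark}

\subsection{Literature}
The work closest to ours in subject is \cite{DN}. Attractors were also computed for the relaxation-time model \cite{St} and for kinetic theories of QCD \cite{AKS}. For massless hard spheres with {\it isotropic} momentum distribution, the moment equations close and an exact solution is known \cite{BDHMN}. Isotropic expansion maps equilibria to equilibria, however, so it produces no non-equilibrium attractor. See \cite{Lee} for the Cauchy problem in the isotropic geometry. A spectral gap for the linearized operator is obtained in \cite{Ga}; we prove the version we need in Section \ref{sec.K}.

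The work closest to ours in method is that of Duan and Liu \cite{DL} on uniform shear flow of non-relativistic Maxwell molecules. They treat the heating rate as a moment of the unknown and use the decomposition of Caflisch \cite{Ca} with a polynomially weighted component. That component is controlled because the gain operator is small at large velocities, an estimate with roots in \cite{AEP}; see also \cite{GMM}. They obtain a profile for small shear rate and prove its local stability. For the same gas, profiles under small deformations were constructed in \cite{JNV}, and their global stability was proved in \cite{BNV} by the Fourier transform. Hard potentials are treated in \cite{Ke,DL2}. Power-law tails in Maxwell models are discussed in \cite{ASB,BCG}.

Massless hard spheres share with Maxwell molecules a constant collision frequency and an invariance under dilations of momentum. This is why the idea of \cite{DL} applies. They do not share the closed second-moment equations or the Fourier contraction on which \cite{JNV,BNV} rely, since the collision rate depends on the angle between the momenta.

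\subsection{Strategy of the proof}
There are four main points.
\begin{itemize}
\item Collisions reduce a large second moment at the rate $1/3$, while rescaling increases it at the rate $2\beta$. So we need $\beta<1/6$, whereas the energy balance only gives $\beta\leq\ka$. We use the transverse momentum $m_\perp$ in place of the energy. The expansion does not change it, and an explicit computation shows that collisions destroy it at a rate at most $\beta_0$. This yields compactness for every $\ka$.
\item A fast particle that meets a slow one splits into two almost collinear particles, with uniformly distributed energy fraction. At large momenta the gain operator therefore acts on $|p|^k$ as multiplication by $2/(k+1)$. This is the counterpart of the large-velocity estimate of \cite{DL}. It also locates a pole of the Mellin transform of $G$, which gives \eqref{tail} in the spirit of implicit renewal theory \cite{Go}.
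\item The drift in \eqref{eq.f} produces a term growing like $|p|$ in $L^2(\mu^{-1})$, and the profiles do not belong to that space. As in \cite{DL}, we write a perturbation as $u_1+\sqrt\mu\,u_2$ and move the growing term into the equation for $u_1$. Here $u_1$ is a measure with a polynomial weight.
\item To reach large data, we prove that $\mu$ is the only eternal solution at $\ka=0$ with the given energy and bounded second moment. The proof creates entropy bounds out of the smoothing effect of the gain term, a theme of \cite{Li,Ab}. It then uses convexity of the entropy along the Duhamel formula, as in \cite{CC}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec.basic} contains the estimates on $Q^+$. Section \ref{sec.K} treats the linearized operator. Theorem \ref{thm1} is proved in Section \ref{sec.steady}. Part (i) of Theorem \ref{thm2} is proved in Section \ref{sec.ex}, and parts (ii) and (iii) in Section \ref{sec.conv}.

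\subsection{Notations}
\begin{itemize}
\item $C$ is a constant that may change from line to line. We identify a density with its measure. The total variation norm is $\|\cdot\|_\TV$, the norm of $L^2(\R^3)$ is $\|\cdot\|_2$, and $\rightharpoonup$ is convergence against bounded continuous functions. The {\it axis} is the set $\{p_\perp=0\}$.
\item $A_\#u$ is the image of $u$ under the linear map $A$. For diagonal matrices $J(t)$ we put $V(t,r)=(\exp\int_r^tJ)_\#$. For measures, the equation $\pa_tu+\na\cdot(Jp\,u)+u=\Psi$ is equivalent to
\begin{equation}\label{duh}
u(t)=e^{-(t-t_0)}V(t,t_0)u(t_0)+\int_{t_0}^te^{-(t-r)}V(t,r)\Psi(r)\,dr.
\end{equation}
\end{itemize}

\section{Basic estimates}\label{sec.basic}

Since $SP=EP$, formula \eqref{post} gives, for any unit vector $e$,
\begin{equation}\label{kin}
|p'|=\tfrac12(E+P\cdot\om),\qquad p'\cdot e=\tfrac12(P\cdot e+Se\cdot\om),\qquad|Se|^2=s+(P\cdot e)^2.
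\end{equation}
We shall often use that $\om\cdot e$ is uniformly distributed on $[-1,1]$.

We also use the standard two-body phase space formulas \cite{CK}. For $s>0$ the law of $p'$ is
\begin{equation}\label{phase}
\frac{\delta(E-|p'|-|P-p'|)}{2\pi|p'||P-p'|}\,dp',
\end{equation}
and the parametrization $(p,p_*)=\frac12(P+S\om,P-S\om)$ gives $dp\,dp_*/(|p||p_*|)=\frac12\,dE\,dP\,d\om$. Therefore
$$
\CR\Psi(p,p_*)=\lag\Psi(p',p_*')\rag
$$
is the conditional expectation given $(E,P)$ for this measure. The same holds after multiplying the measure by a function of $(E,P)$, in particular for $(1-c)\,dp\,dp_*$ and $(1-c)\mu\mu_*\,dp\,dp_*$. Thus \eqref{gain} agrees with \eqref{be}, and $Q^+(\mu,\mu)=\mu$.

The measure $Q^+(f,g)=Q^+(g,f)$ is symmetric, so it suffices to test it with symmetric functions. As $g$ is even, the integrand in \eqref{gain} may be replaced by the Markov kernel
$$
\Pi\phi(p,p_*)=\frac{1-c}2\lag\phi(p')\rag_{(p,p_*)}+\frac{1+c}2\lag\phi(p')\rag_{(p,-p_*)}.
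$$

\begin{lemma}\label{lem.Q}
\begin{itemize}
\item[(a)] $Q^+$ maps pairs of symmetric probability measures to probability measures. For symmetric signed measures, $\|Q^+(f,g)\|_\TV\leq\|f\|_\TV\|g\|_\TV$ and $\|Q^+(f,g)\|\leq2\|f\|\|g\|$.
\item[(b)] For each $(p,p_*)$ there is a function $z$ of $\om$, uniformly distributed on $[0,1]$, such that $|p'-zP|\leq\sqrt{|p||p_*|}$.
\item[(c)] If $\phi$ is symmetric and continuous, then $\Pi\phi$ is continuous on $\R^6$. Hence $g\mapsto Q^+(g,g)$ is weakly continuous on symmetric probability measures.
\item[(d)] For a symmetric probability measure $g$,
$$
m_1(Q^+(g,g))=m_1(g),\qquad m_2(Q^+(g,g))\leq\tfrac23m_2(g)+\tfrac12m_1(g)^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\Pi1=1$ and $|p'|\leq E$.

For (b), take $z=(1+\hat P\cdot\om)/2$, with $\hat P$ any unit vector if $P=0$. Then $2(p'-zP)$ is the image of $\om$ under a symmetric matrix with eigenvalues $E-|P|$, $\sqrt s$, $\sqrt s$. All of them are at most $\sqrt s\leq2\sqrt{|p||p_*|}$.

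For (c), only the points where $p$ or $p_*$ vanishes need attention. By (b), both averages in $\Pi\phi$ tend there to $\int_0^1\phi(zP)\,dz$, because $\phi$ is even.

For (d), \eqref{kin} gives $\lag|p'|\rag=E/2$ and $\lag|p'|^2\rag=E^2/3-s/12$. Hence
$$
\Pi(|\cdot|^2)=\tfrac13(|p|^2+|p_*|^2)+\big(\tfrac12-\tfrac16c^2\big)|p||p_*|.\qedhere
$$
\end{proof}

The next lemma is what allows arbitrary Knudsen numbers.

\begin{lemma}\label{lem.perp}
Let $g$ be a symmetric probability measure with $0<m_2<\infty$. Then
\begin{equation}\label{perp}
m_\perp(Q^+(g,g))\geq(1-\beta_0)m_\perp,\qquad m_\perp(Q^+(g,g))\geq\frac{m_1^3}{2m_2}.
\end{equation}
If $m_\perp>0$, put $b[g]=1-m_\perp(Q^+(g,g))/m_\perp$, $x=m_1/m_\perp$ and $y=m_2/m_\perp^2$. Then, for an absolute constant $K_0\geq1$,
\begin{equation}\label{absorb}
\big(2b[g]-\tfrac13\big)y+\tfrac12x^2\leq10^{-3}(K_0-y).
\end{equation}
\end{lemma}

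\begin{proof}
Let $e_\theta=(\cos\theta,\sin\theta,0)$, so that $|p_\perp|=\frac14\int_0^{2\pi}|p\cdot e_\theta|\,d\theta$. By \eqref{kin},
$$
2\lag|p'\cdot e_\theta|\rag=\frac{s+2(P\cdot e_\theta)^2}{2\sqrt{s+(P\cdot e_\theta)^2}}.
$$
Put $M^2=s+|P_\perp|^2=E^2-P_3^2$. If $M>0$, put $v=|P_\perp|/M$ and $\alpha_j=4^{-j}\binom{2j}j$. The number $\alpha_j$ is both the $j$-th Taylor coefficient of $(1-X)^{-1/2}$ and the mean of $\sin^{2j}\theta$. Therefore
\begin{align*}
2\lag|p'_\perp|\rag&=\frac M8\int_0^{2\pi}\frac{1+v^2-2v^2\sin^2\theta}{\sqrt{1-v^2\sin^2\theta}}\,d\theta\\
&=\frac{\pi M}4\Big(1+\sum_{j\geq1}(\alpha_{j-1}-\alpha_j)^2v^{2j}\Big)\geq\frac\pi4\Big(M+\frac{|P_\perp|^2}{4M}\Big).
\end{align*}
Let $a=|p_\perp|$ and $a_*=|p_{*\perp}|$. The triangle inequality gives $M\geq a+a_*\geq|P_\perp|$, and the last expression is increasing in $M$ in this range. So, if $a+a_*>0$,
\begin{equation}\label{perp1}
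2\lag|p'_\perp|\rag\geq\frac\pi4\Big(a+a_*+\frac{|P_\perp|^2}{4(a+a_*)}\Big).
\end{equation}
If $\varphi$ is the angle between $p_\perp$ and $p_{*\perp}$, then
$$
|P_\perp|^2=a^2+a_*^2+2aa_*\cos\varphi,\qquad c=\frac{aa_*\cos\varphi+p_3p_{*3}}{|p||p_*|}.
$$
Average over $\varphi$ and over the sign of $p_{*3}$, as the symmetry of $g$ permits. The mean of $1-c$ is $1$. The mean of $(1-c)|P_\perp|^2$ is
$$
a^2+a_*^2-\frac{a^2a_*^2}{|p||p_*|}\geq a^2+a_*^2-aa_*\geq\frac{(a+a_*)^2}4,
$$
where the fraction is read as $0$ if $aa_*=0$. By \eqref{perp1}, the mean of $2(1-c)\lag|p'_\perp|\rag$ is at least $\frac{17\pi}{64}(a+a_*)$. This proves the first bound in \eqref{perp}.

Next, $2\lag|p'_\perp|\rag\geq\frac\pi4\sqrt s$ and $(1-c)^{3/2}+(1+c)^{3/2}\geq2$. Hence
$$
m_\perp(Q^+(g,g))\geq\frac{\pi\sqrt2}8m_{1/2}^2\geq\frac12m_{1/2}^2.
$$
H\"older's inequality $m_1^3\leq m_{1/2}^2m_2$ gives the second bound.

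The two bounds say that $2b[g]y\leq2\beta_0y$ and $2b[g]y\leq2y-x^3$. Combining them with the weights $1999/2000$ and $1/2000$ gives
$$
2b[g]y\leq(2\beta_0+10^{-3})y-x^3/2000.
$$
Since $\frac13-2\beta_0>2\cdot10^{-3}$, we get \eqref{absorb} with $K_0=10^3\sup_{x\geq0}(x^2/2-x^3/2000)$.
\end{proof}

Rotational symmetry makes a single collision regularizing. Let $\gamma_{p,p_*}$ be the law of $p'$, averaged over the rotations about the axis. For symmetric $g$,
\begin{equation}\label{mix}
Q^+(g,g)=\iint(1-c)\gamma_{p,p_*}\,dg\,dg_*.
\end{equation}

\begin{lemma}\label{lem.sm}
Let $\mathcal O=\{s>0,\ P_\perp\neq0\}$. On $\mathcal O$ the measure $\gamma_{p,p_*}$ has a density, which depends continuously on $(p,p_*)$ in $L^1$, and
\begin{equation}\label{ent.gamma}
\int\gamma_{p,p_*}\log\gamma_{p,p_*}\,dp'\leq C+\Big\lag\log\frac1{|p'|}\Big\rag+\log\frac1{\sqrt s\,|P_\perp|}.
\end{equation}
Let $g$ be a symmetric probability measure that does not charge the axis. Then $Q^+(g,g)$ has a density. If $g_j\rightharpoonup g$ are symmetric probability measures, then $\|Q^+(g_j,g_j)-Q^+(g,g)\|_\TV\to0$.
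\end{lemma}

\begin{proof}
By \eqref{kin}, $(|p'|,p_3')=\frac12(E,P_3)+\frac12(P\cdot\om,Se_3\cdot\om)$. The Gram determinant of $P$ and $Se_3$ is
$$
|P|^2(s+P_3^2)-E^2P_3^2=s|P_\perp|^2.
$$
So on $\mathcal O$ the pair $(|p'|,p_3')$ is an affine image, with Jacobian $\frac14\sqrt s|P_\perp|$, of the projection $\zeta$ of $\om$ on a plane. The variable $\zeta$ has density $(2\pi)^{-1}(1-|\zeta|^2)^{-1/2}$ on the unit disc. On rotation-invariant sets, $dp'=2\pi|p'|\,d|p'|\,dp_3'$. Thus
$$
\gamma_{p,p_*}(p')=\frac{\mathbf 1_{|\zeta|<1}}{\pi^2\sqrt s\,|P_\perp|\,|p'|\sqrt{1-|\zeta|^2}}.
$$
This gives \eqref{ent.gamma}, and the continuity follows from Scheff\'e's lemma.

If $p$ and $p_*$ are off the axis, at most two rotations of $p_*$ take the pair out of $\mathcal O$. Hence $(g\otimes g)(\mathcal O)=1$, and \eqref{mix} has a density. For the last claim, use Skorokhod's theorem to realize $g_j\otimes g_j\rightharpoonup g\otimes g$ by almost surely convergent random pairs. Then apply dominated convergence in \eqref{mix}.
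\end{proof}

We close this section by identifying the equilibria. The proof adapts Perthame's Fourier transform argument for Maxwellians, cf.~\cite{BGP}.

\begin{lemma}\label{lem.eq}
Let $g\neq0$ be an even complex-valued function with $g/|p|\in L^1$ and $gg_*=\CR(gg_*)$ a.e. Then $g=Ae^{-B|p|}$ for some complex constants $A,B$. If $g$ is an even probability density with $m_1(g)=3$ and $gg_*=\CR(gg_*)$ a.e., then $g=\mu$.
\end{lemma}

\begin{proof}
Write $\Fp=(|p|,p)$, $\mathbf P=(E,P)$ and $\eta=\operatorname{diag}(1,-1,-1,-1)$. The function
$$
\Lambda(\xi)=\int e^{-\xi_0|p|-\xi'\cdot p}g(p)\frac{dp}{|p|}
$$
is analytic and not identically zero in the cone $\xi_0>|\xi'|$. It is even in $\xi'$, solves the wave equation, and tends to $0$ as $\xi_0\to\infty$.

Since $\Fp'-\Fp_*'=(P\cdot\om,S\om)$, we have
$$
\lag(\Fp'-\Fp_*')\otimes(\Fp'-\Fp_*')\rag=\tfrac13(\mathbf P\otimes\mathbf P-s\eta).
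$$
Integrate this against $e^{-\xi_0E-\xi'\cdot P}gg_*\,dp\,dp_*/(|p||p_*|)$. By the hypothesis, the left side may be replaced by $(\Fp-\Fp_*)\otimes(\Fp-\Fp_*)$. We find that $\Lambda\na^2\Lambda-2\na\Lambda\otimes\na\Lambda$ is a scalar multiple of $\eta$.

On a ball where $\Lambda\neq0$, this says that $\na^2(1/\Lambda)=h\eta$ for a function $h$. The symmetry of third derivatives forces $h$ to be constant. By analyticity and evenness, in the whole cone
$$
1/\Lambda=a_2(\xi_0^2-|\xi'|^2)+a_1\xi_0+a_0.
$$
The wave equation for $\Lambda$ reduces to $a_1^2=4a_0a_2$. As $\Lambda$ is not constant, $a_2\neq0$. Hence $\Lambda=a_2^{-1}((\xi_0+B)^2-|\xi'|^2)^{-1}$ with $B=a_1/(2a_2)$. For large $\xi_0$ this is the transform of $(4\pi a_2)^{-1}e^{-B|p|}$. Uniqueness of the Laplace transform proves the first claim.

For the second claim we only need $g/|p|\in L^1$. By \eqref{kin}, $\lag|p'||p_*'|\rag\geq E^2/6\geq|p_*|^2/6$. Therefore
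$$
1=\iint\lag|p'||p_*'|\rag\frac{gg_*}{|p||p_*|}\,dp\,dp_*\geq\frac{m_1(g)}6\int\frac g{|p|}\,dp.\qedhere
$$
\end{proof}

\section{Large momentum decay of $\CK$}\label{sec.K}

For a symmetric signed measure $u$, define $\CK u=2Q^+(\mu,u)$. Then $\CK u=2\int\Fk(p,\cdot)\,du(p)$, where the Markov kernel $\Fk$ is given by
$$
\CP\phi(p):=\int\Fk(p,p')\phi(p')\,dp'=\int(1-c)\lag\phi(p')\rag\mu(p_*)\,dp_*.
$$
By the properties of $\CR$, the operator $\CP$ is self-adjoint on $L^2(\mu)$. That is, $\Fk(p,p')/\mu(p')$ is symmetric in $(p,p')$. On symmetric functions the linearized collision operator is
\begin{equation}\label{def.L}
L\phi=\phi-2\CP\phi+\int\phi\mu\,dp.
\end{equation}

\begin{proposition}\label{prop.K}
One can write $\CK=\CK_1+\CK_2$, where both operators preserve symmetry and
$$
\|\CK_1u\|\leq\tfrac9{10}\|u\|,\qquad|\CK_2u(p)|\leq C\|u\|\,\mu(p).
$$
Moreover, $\CP$ is the sum of a compact operator on $L^2(\mu)$ and a self-adjoint operator of norm at most $9/20$.
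\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{kbd}
\Fk(p,p')\leq\frac1{4\pi|p'||p'-p|}.
\end{equation}
Let $p\neq0$ and $q=p'-p$. Insert \eqref{phase} in the definition of $\Fk$. Use the coordinates $r_1=|p_*|$, $r_2=|p_*-q|$ and the azimuth $\varphi$ about $q$, in which $dp_*=r_1r_2|q|^{-1}dr_1\,dr_2\,d\varphi$. The delta function removes the integral in $r_2$. Since $1-c\leq2$,
$$
\Fk(p,p')\leq\frac2{|p'||q|}\int_0^\infty\frac{r_1e^{-r_1}}{8\pi}\,dr_1,
$$
which is \eqref{kbd}. For $p=0$ we have $p'=zp_*$, so $\Fk(0,p')=\int_0^1z^{-3}\mu(p'/z)\,dz\leq(8\pi|p'|^2)^{-1}$.

By Lemma \ref{lem.Q}(b) and dominated convergence,
$$
\lim_{|p|\to\infty}\frac{\CP w(p)}{w(p)}=\int_0^1z^{3/2}\,dz=\frac25.
$$
Choose $M$ such that $\CP w\leq\frac9{20}w$ for $|p|\geq M$. For $N\geq M$, put
$$
\Fk_2=\Fk\,\mathbf 1_{\{|p|\leq N,\ |p'|\leq N,\ \Fk\leq N\mu(p')\}},\qquad\Fk_1=\Fk-\Fk_2\geq0.
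$$
For $|p|\leq M$, the densities $\Fk(p,\cdot)$ have bounded second moments. By \eqref{kbd} they are also bounded in $L^{4/3}$ on each ball. Hence $\int\Fk_1(p,p')w(p')\,dp'\to0$ as $N\to\infty$, uniformly for $|p|\leq M$. We fix $N$ so large that
\begin{equation}\label{schur}
\int\Fk_1(p,p')w(p')\,dp'\leq\tfrac9{20}w(p)\qquad\text{for all }p.
\end{equation}
The operators $\CK_ju=2\int\Fk_j(p,\cdot)\,du(p)$ then have the stated properties.

Both functions $\Fk_j(p,p')/\mu(p')$ are symmetric in $(p,p')$. For $j=2$ the function is bounded, so it defines a Hilbert--Schmidt operator on $L^2(\mu)$. For $j=1$, Schur's test with \eqref{schur} bounds the norm by $9/20$.
\end{proof}

\begin{lemma}\label{lem.gap}
On symmetric functions in $L^2(\mu)$, the operator $L$ is bounded and self-adjoint, and $\ker L=\operatorname{span}\{1,|p|\}$. There is $\delta_0>0$ such that $L\geq\delta_0$ on $(\ker L)^\perp$.
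\end{lemma}

\begin{proof}
For real symmetric $\phi$,
$$
(L\phi,\phi)_{L^2(\mu)}=\frac14\iint(1-c)\mu\mu_*\big\lag(\phi+\phi_*-\phi'-\phi_*')^2\big\rag\,dp\,dp_*\geq0.
$$
By Proposition \ref{prop.K}, the essential spectrum of $L$ lies in $[1/10,\infty)$. It remains to find the kernel, which clearly contains $1$ and $|p|$.

Let $L\phi=0$ with $\phi$ real. For real $\theta$, the function $g_\theta=\mu e^{i\theta\phi}$ satisfies the hypotheses of Lemma \ref{lem.eq}. So $g_\theta=A_\theta e^{-B_\theta|p|}$. The map $\theta\mapsto g_\theta$ is $C^1$ with values in $L^1((1+|p|)dp)$. Near $\theta=0$, the constants $A_\theta$ and $B_\theta$ are smooth functions of $\int g_\theta$ and $\int|p|g_\theta$. Differentiating at $\theta=0$ shows that $\phi$ is an affine function of $|p|$.
\end{proof}

\section{Steady problem}\label{sec.steady}

By \eqref{duh} with $t_0\to-\infty$, equation \eqref{eq.G} is equivalent to
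\begin{equation}\label{int.G}
G=\int_0^\infty e^{-r}(e^{rJ_\beta})_\#Q^+(G,G)\,dr.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\noindent\underline{Step 1. Existence.}
Let $\mathcal X$ be the set of symmetric probability measures with $m_\perp=1$ and $m_2\leq K_0$. It is nonempty, convex and weakly compact. For $G\in\mathcal X$, let $\CT G$ be the right side of \eqref{int.G} with $\beta=b[G]$. By Lemma \ref{lem.perp}, $\beta\leq\beta_0$.

The map $e^{rJ_\beta}$ multiplies $|p_\perp|$ by $e^{\beta r}$ and has norm $e^{\beta r}$. Hence
$$
m_\perp(\CT G)=\frac{m_\perp(Q^+(G,G))}{1-\beta}=1,\qquad m_2(\CT G)\leq\frac{\frac23m_2(G)+\frac12m_1(G)^2}{1-2\beta}.
$$
By \eqref{absorb},
$$
(1-2\beta)\big(m_2(\CT G)-m_2(G)\big)\leq10^{-3}\big(K_0-m_2(G)\big).
$$
Since $1-2\beta\geq2/3$, it follows that $m_2(\CT G)\leq K_0$. Thus $\CT$ maps $\mathcal X$ into itself.

By Lemma \ref{lem.Q}(c) and the bound on $m_2$, both $b[G]$ and $\CT G$ depend weakly continuously on $G\in\mathcal X$. The Schauder--Tychonoff theorem gives a fixed point. Equation \eqref{int.G} is invariant under dilations, so a dilate of the fixed point is a profile.

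\medskip
\noindent\underline{Step 2. Density and cooling rate.}
Let $G$ be any profile. If $(p,p_*)\neq(0,0)$, then $p'\neq0$ almost surely. So \eqref{int.G} gives $G(\{0\})=G(\{0\})^2$, and hence $G(\{0\})=0$.

Consequently $s>0$ almost everywhere for $(1-c)\,dG\,dG_*$. By \eqref{kin}, the component $p_1'$ then has no atoms. So neither $Q^+(G,G)$ nor $G$ charges the axis. By Lemma \ref{lem.sm} and \eqref{int.G}, $G$ has a density. In particular $0<\chi(G)<1$, that is, $0<\beta<\ka$.

Testing \eqref{eq.G} with $|p_\perp|$ gives $\beta=b[G]\leq\beta_0$.

\medskip
\noindent\underline{Step 3. Mellin transforms.}
Let $k_c=\sup\{k:m_k(G)<\infty\}$. Then $k_c\geq2$. Also $k_c\leq1/\beta$, since \eqref{int.G} gives $\int|p_\perp|^{1/\beta}dG=\infty$.

For $j\in\{\perp,3\}$, put $M_j(k)=\int|p_j|^k\,dG$, and let $\beta_\perp=\beta$, $\beta_3=\beta-\ka$. For $1<\operatorname{Re}k<k_c$, formula \eqref{int.G} gives $(1-k\beta_j)M_j(k)=\int|p_j|^k\,dQ^+(G,G)$. Equivalently,
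\begin{equation}\label{mellin}
\Big(\frac{k-1}{k+1}-k\beta_j\Big)M_j(k)=D_j(k),
\end{equation}
where, with $\phi_{j,k}(p)=|p_j|^k$,
$$
D_j(k)=\iint\Big[\Pi\phi_{j,k}(p,p_*)-\frac{|p_j|^k+|p_{*j}|^k}{k+1}\Big]\,dG\,dG_*.
$$
Suppose that $|p_*|\leq|p|$. By Lemma \ref{lem.Q}(b), $|p'-zp|\leq2\sqrt{|p||p_*|}$ for either sign of $p_*$. Moreover $|p'|\leq2|p|$ and $\lag\phi_{j,k}(zp)\rag=|p_j|^k/(k+1)$. So the bracket is bounded by
$$
C_k|p|^{\operatorname{Re}k-1/2}|p_*|^{1/2},
$$
with $C_k$ locally bounded in $\operatorname{Re}k>1$. For $|p|\leq|p_*|$ the same bound holds with the roles exchanged. Therefore $D_j$ is holomorphic in the wider strip $1<\operatorname{Re}k<k_c+\frac12$.

We now use Landau's theorem \cite[Chapter II]{Wi}: the Mellin transform of a positive measure is singular at the right endpoint of its real interval of convergence, if that endpoint is finite.

For $j=3$, the factor in \eqref{mellin} has positive real part on $\operatorname{Re}k>1$, because $\beta_3<0$. So $M_3(k)$ converges for $k<k_c+\frac12$. It follows that $k_c$ is the endpoint for $M_\perp$, and $M_\perp$ is singular there.

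For $j=\perp$, the factor equals
$$
-\frac{\beta k^2-(1-\beta)k+1}{k+1}.
$$
Since $0<\beta<1/6$, the quadratic is negative at $k=2$ and at $k=3$. One root is thus below $2$, and the other is the number $k_*>3$ in \eqref{kstar}. As $k_c\geq2$, we conclude that $k_c=k_*$. Furthermore, $M_\perp$ extends meromorphically to $2<\operatorname{Re}k<k_*+\frac12$. Its only singularity there is a simple pole at $k_*$, with residue $-A_0$ for some $A_0>0$.

\medskip
\noindent\underline{Step 4. The tail.}
We use the Wiener--Ikehara theorem \cite[Chapter V]{Wi} in the following form. Let $A$ be nondecreasing. Suppose that $\int_0^\infty e^{-\zeta x}dA(x)$ converges for $\operatorname{Re}\zeta>1$, and that its difference with $A_0/(\zeta-1)$ extends continuously to $\operatorname{Re}\zeta\geq1$. Then $e^{-x}A(x)\to A_0$.

By Step 3 this applies to
$$
A(x)=\int_{1\leq|p_\perp|\leq e^x}|p_\perp|^{k_*+1}\,dG.
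$$
An integration by parts then gives
$$
G(\{|p_\perp|>\rho\})=\int_{\log\rho}^\infty e^{-(k_*+1)x}\,dA(x)\sim\frac{A_0}{k_*}\rho^{-k_*}.
$$
Since $|p_3|$ has a finite moment of order greater than $k_*$, the tail of $|p|$ has the same asymptotics. This proves \eqref{tail}.
\end{proof}

\section{Global existence}\label{sec.ex}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Use \eqref{duh} with $J=\operatorname{diag}(0,0,-\ka)$ and $\Psi=Q^+(g,g)$. The Picard iterates starting from $0$ are symmetric and increasing, and they have mass at most $1$. For measures of mass at most $1$ we have $m_2(Q^+(g,g))\leq4m_2(g)$. So the second moments of the iterates are at most $e^{3t}m_2(g_0)$.

The limit $g$ solves \eqref{eq.g}. Its mass solves $m_0'=m_0^2-m_0$ with $m_0(0)=1$, so it equals $1$. Uniqueness follows from the total variation bound in Lemma \ref{lem.Q}(a) and Gronwall's inequality.

As $m_2$ is locally bounded, we may test \eqref{eq.g} with $|p|$, $|p_\perp|$ and $|p|^2$. This gives \eqref{energy} and
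$$
m_\perp'=m_\perp(Q^+(g,g))-m_\perp,\qquad m_2'\leq-\tfrac13m_2+\tfrac12m_1^2.
$$
By \eqref{energy}, $m_1$ stays positive. By \eqref{perp}, $m_\perp>0$ for $t>0$, and $e^{\beta_0t}m_\perp$ is nondecreasing. For $y=m_2/m_\perp^2$, inequality \eqref{absorb} gives
$$
y'\leq10^{-3}(K_0-y),\qquad t>0.
$$
Since $m_1\geq m_\perp$, both bounds in (i) follow.
\end{proof}

\section{Convergence to the steady state}\label{sec.conv}

We begin with the linear estimate, which follows the decomposition of \cite{Ca,DL}.

\begin{proposition}\label{prop.lin}
There are $\eps_1,\la,C>0$ with the following property. Let $J(t)=\operatorname{diag}(j_1(t),j_1(t),j_3(t))$ be measurable with $|J(t)|\leq\eps_1$. Let $u(t)$ and $\Phi(t)$ be symmetric signed measures with locally bounded norms $\|\cdot\|$, such that
\begin{equation}\label{lin}
\pa_tu+\na\cdot(Jp\,u)+u=\CK u+\Phi,\qquad\int du=0.
\end{equation}
Then, for $t\geq t_0$,
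\begin{equation}\label{lin.es}
\|u(t)\|\leq Ce^{-2\la(t-t_0)}\|u(t_0)\|+C\int_{t_0}^te^{-2\la(t-r)}\big(\|\Phi(r)\|+|m_1(u(r))|\big)\,dr.
\end{equation}
In particular, if $J$, $u$ and $\Phi$ do not depend on time, then
\begin{equation}\label{lin.st}
\|u\|\leq C\big(\|\Phi\|+|m_1(u)|\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the system
\begin{align*}
\pa_tu_1+\na\cdot(Jp\,u_1)+u_1&=\CK_1u_1+\frac{p\cdot Jp}{2|p|}\sqrt\mu\,u_2+\Phi,\\
\pa_tu_2+\na\cdot(Jp\,u_2)+u_2&=\mu^{-1/2}\CK(\sqrt\mu\,u_2)+\mu^{-1/2}\CK_2u_1,
\end{align*}
with $u_1(t_0)=u(t_0)$ and $u_2(t_0)=0$. Here $u_1$ is a measure with $\|u_1\|<\infty$, and $u_2\in L^2$. The right sides are bounded operators on this product space. So Picard iteration in \eqref{duh} gives a unique symmetric solution. The sum $u_1+\sqrt\mu\,u_2$ solves \eqref{lin}, and by uniqueness it equals $u$.

The operator $V(t,r)$ has norm at most $e^{2\eps_1(t-r)}$ for $\|\cdot\|$. Hence \eqref{duh} and Proposition \ref{prop.K} give, in the sense of distributions,
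\begin{equation}\label{u1}
\frac d{dt}\|u_1\|+\Big(\frac1{10}-2\eps_1\Big)\|u_1\|\leq C\eps_1\|u_2\|_2+\|\Phi\|.
\end{equation}

Next take the $L^2$ product of the second equation with $u_2$. The drift contributes $\frac12(\operatorname{tr}J)\|u_2\|_2^2$. Put
$$
Z=\Big|\int\sqrt\mu\,u_2\,dp\Big|+\Big|\int|p|\sqrt\mu\,u_2\,dp\Big|.
$$
Lemma \ref{lem.gap}, applied to $\phi=u_2/\sqrt\mu$, yields
$$
\frac12\frac d{dt}\|u_2\|_2^2+(\delta_0-2\eps_1)\|u_2\|_2^2\leq CZ^2+C\|u_1\|\|u_2\|_2.
$$
We have $Z\leq C\|u_2\|_2$. Since $\sqrt\mu\,u_2=u-u_1$ and $u$ has zero mass, we also have $Z\leq2\|u_1\|+|m_1(u)|$. So for $\eps_1\leq\delta_0/4$,
\begin{equation}\label{u2}
\frac d{dt}\|u_2\|_2+\frac{\delta_0}2\|u_2\|_2\leq C_1\big(\|u_1\|+|m_1(u)|\big).
\end{equation}
Add \eqref{u1} to $(20C_1)^{-1}$ times \eqref{u2}, and then take $\eps_1$ small. The quantity $\|u_1\|+(20C_1)^{-1}\|u_2\|_2$ is then damped at a fixed positive rate, which we call $2\la$. It controls $\|u\|$, so \eqref{lin.es} follows. Letting $t_0\to-\infty$ gives \eqref{lin.st}.
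\end{proof}

The next result concerns the equation without expansion. It is the tool for large data.

\begin{proposition}\label{prop.liou}
Let $g(t)$, $t\in\R$, be a solution of \eqref{eq.g} with $\ka=0$. Suppose that $m_1(g(t))=3$ and $m_2(g(t))\leq K<\infty$ for all $t$. Then $g(t)=\mu$ for all $t$.
\end{proposition}

\begin{proof}
Write $q(t)=Q^+(g(t),g(t))$. By \eqref{duh},
\begin{equation}\label{eternal}
g(t)=\int_0^\infty e^{-r}q(t-r)\,dr.
\end{equation}
For a symmetric probability measure $g$, the measure $\Gamma_g=(1-c)\,g\otimes g$ is a probability measure with both marginals equal to $g$.

\medskip
\noindent\underline{Step 1. Logarithmic moments.}
The Cauchy--Schwarz inequality gives $g(t)(\{|p|\geq1\})\geq4/K$. Let $\ell_N(p)=\min\{N,\log_+(1/|p|)\}$. By \eqref{kin}, $|p'|\geq\frac E2\min\{1,1+\hat P\cdot\om\}$. Hence
$$
\lag\ell_N(p')\rag\leq2+\min\{N,\log_+(1/E)\}\leq2+\ell_N(p)\mathbf 1_{|p_*|<1}.
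$$
It follows that $\int\ell_N\,dq\leq2+(1-4/K)\int\ell_N\,dg$. Insert this in \eqref{eternal}, take the supremum in $t$, and let $N\to\infty$. We find that $\log_+(1/|p|)$ has uniformly bounded integrals against $g(t)$ and $q(t)$.

Since $s=2|p||p_*|(1-c)$ and $(1-c)\log_+\frac1{1-c}$ is bounded, the integral of $\log_+(1/s)$ against $\Gamma_{g(t)}$ is uniformly bounded as well.

By \eqref{kin}, $p_1'$ is uniform on an interval of length at least $\sqrt s$. So $\lag\log_+(1/|p_\perp'|)\rag\leq C+\log_+(1/\sqrt s)$, and \eqref{eternal} gives
\begin{equation}\label{logperp}
\sup_t\int\log_+\frac1{|p_\perp|}\,dg(t)<\infty.
\end{equation}
Finally $|P_\perp|\geq|p_\perp||\sin\varphi|$, where the angle $\varphi$ between $p_\perp$ and $p_{*\perp}$ is uniformly distributed under $g\otimes g$. Hence $\log_+(1/|P_\perp|)$ also has a uniformly bounded integral against $\Gamma_{g(t)}$.

\medskip
\noindent\underline{Step 2. Entropy.}
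Let $H(\cdot|\cdot)$ denote relative entropy, and put $H(g)=H(g|\mu)$. By \eqref{mix}, \eqref{ent.gamma}, Step 1 and convexity, $\sup_tH(q(t))<\infty$. By \eqref{eternal}, also $\bar H:=\sup_tH(g(t))<\infty$.

Fix $t$ and let $\Gamma'=(1-c)\CR(gg_*)$. Both marginals of $\Gamma'$ equal $q$. The measures $\Gamma'$ and $\Gamma_\mu$ have the same conditional law given $(E,P)$. The measures $\Gamma'$ and $\Gamma_g$ induce the same law of $(E,P)$. The chain rule for relative entropy therefore gives
$$
2H(g)=H(\Gamma_g|\Gamma_\mu)=H(\Gamma_g|\Gamma')+H(\Gamma'|\Gamma_\mu).
$$
Also $H(\Gamma'|\Gamma_\mu)=H(\Gamma'|\Gamma_q)+2H(q)\geq2H(q)$. With $D(t)=\frac12H(\Gamma_g|\Gamma')$, we obtain from \eqref{eternal} and convexity
$$
H(g(t))\leq\int_0^\infty e^{-r}\big[H(g(t-r))-D(t-r)\big]\,dr.
$$
Integrating over $-T\leq t\leq0$ gives
$$
\int_0^\infty e^{-r}\int_{-T-r}^{-r}D(t)\,dt\,dr\leq\bar H\int_0^\infty re^{-r}\,dr=\bar H.
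$$
As $T$ is arbitrary, there are times $t_j\to-\infty$ with $D(t_j)\to0$.

\medskip
\noindent\underline{Step 3. The remote past.}
Put $g_j=g(t_j)$. By Pinsker's inequality,
\begin{equation}\label{pinsker}
\iint(1-c)\big|g_jg_{j*}-\CR(g_jg_{j*})\big|\,dp\,dp_*\to0.
\end{equation}
Taking marginals, $\|g_j-Q^+(g_j,g_j)\|_\TV\to0$. Along a subsequence $g_j\rightharpoonup g_\infty$, with $m_1(g_\infty)=3$. By \eqref{logperp}, $g_\infty$ does not charge the axis. Lemma \ref{lem.sm} shows that $Q^+(g_j,g_j)$ converges in $L^1$, and hence so does $g_j$.

We may now pass to the limit in \eqref{pinsker}, and Lemma \ref{lem.eq} gives $g_\infty=\mu$. The bound on $m_2$ improves the convergence to $\|g_j-\mu\|\to0$.

\medskip
\noindent\underline{Step 4. Conclusion.}
The difference $u=g-\mu$ solves \eqref{lin} with $J=0$ and $\Phi=Q^+(u,u)$. It has $m_1(u)=0$, and $\|\Phi\|\leq2\|u\|^2$. Since there is no drift, $\|u(t)\|$ is continuous. For large $j$, a continuity argument based on \eqref{lin.es} gives $\|u(t)\|\leq C\|u(t_j)\|$ for all $t\geq t_j$. Letting $j\to\infty$ yields $u=0$.
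\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii) and (iii)]
\noindent\underline{Step 1. Entering a neighbourhood of $\mu$.}
We claim that for each $\eps>0$ there is $\ka(\eps)>0$ such that, for $\ka\leq\ka(\eps)$ and every admissible $g_0$,
\begin{equation}\label{enter}
\limsup_{t\to\infty}\|f(t)-\mu\|<\eps.
\end{equation}
Suppose not. By part (i) and a translation in time, we find $\ka_j\to0$ and solutions $f_j$ of \eqref{eq.f} on $[-j,\infty)$ such that
$$
m_1(f_j)=3,\qquad m_2(f_j)\leq18K_0,\qquad\|f_j(0)-\mu\|\geq\eps/2.
$$
The drift matrices have norm at most $\ka_j$. So the integrals of $f_j$ against any test function are equicontinuous in time. Along a subsequence, $f_j(t)$ converges weakly for every $t\in\R$. By Lemma \ref{lem.Q}(c), the limit satisfies the hypotheses of Proposition \ref{prop.liou}, and therefore equals $\mu$.

Lemma \ref{lem.sm} now gives $Q^+(f_j,f_j)(t)\to\mu$ in total variation for every $t$. By \eqref{duh},
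$$
f_j(0)=e^{-j}V_j(0,-j)f_j(-j)+\int_{-j}^0e^rV_j(0,r)Q^+(f_j,f_j)(r)\,dr.
$$
The operators $V_j(0,r)$ preserve total variation, and $V_j(0,r)\mu\to\mu$ in $L^1$ for each $r$. Thus $f_j(0)\to\mu$ in total variation. By the bound on $m_2$, it also converges in the norm $\|\cdot\|$. This contradiction proves \eqref{enter}.

From now on $\eps\in(0,\eps_1]$ is a small absolute constant, and $\ka\leq\ka_0:=\min\{\eps,\ka(\eps)\}$. Let $G$ be a profile given by Theorem \ref{thm1}. It is a constant solution of \eqref{eq.f}, so $\|G-\mu\|<\eps$.

\medskip
\noindent\underline{Step 2. Regularity of $G$ under dilations.}
The dilate $G_\rho=(\rho I)_\#G$ solves \eqref{eq.G} with the same $\beta$. Hence $u=G_\rho-G$ is a stationary solution of \eqref{lin}, with
$$
\Phi=Q^+(G_\rho+G-2\mu,u),\qquad m_1(u)=3(\rho-1).
$$
For $\rho$ close to $1$ we have $\|\Phi\|\leq C\eps\|u\|$. If $\eps$ is small, \eqref{lin.st} gives $\|G_\rho-G\|\leq C|\rho-1|$. Dividing by $\rho-1$ and letting $\rho\to1$, we see that $\na\cdot(pG)$ is a measure, with
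\begin{equation}\label{dil}
\|\na\cdot(pG)\|\leq C.
\end{equation}

\medskip
\noindent\underline{Step 3. Exponential convergence.}
By \eqref{enter} there is $t_0$ such that $\|f(t)-\mu\|\leq\eps$ for all $t\geq t_0$. The difference $u=f-G$ solves \eqref{lin} with $J=J_{\beta(t)}$, $m_1(u)=0$ and
$$
\Phi=Q^+(f+G-2\mu,u)-(\beta(t)-\beta)\na\cdot(pG).
$$
We have $|\beta(t)-\beta|\leq\ka\|u\|$. By \eqref{dil}, $\|\Phi\|\leq C\eps\|u\|$. For small $\eps$, \eqref{lin.es} and Gronwall's inequality give
$$
\|f(t)-G\|\leq Ce^{-\la(t-t_0)},\qquad t\geq t_0.
$$
On $[0,t_0]$ the norm $\|f(t)\|$ is bounded. By \eqref{energy},
$$
\frac d{dt}\log\big(e^{\beta t}m_1(g(t))\big)=\beta-\beta(t)=O(e^{-\la t}).
$$
This proves \eqref{conv}. Any other profile is a constant solution of \eqref{eq.f} that converges to $G$, so it equals $G$.

\medskip
\noindent\underline{Step 4. The Navier--Stokes limit.}
The difference $u=G-\mu$ is a stationary solution of \eqref{lin}, with $m_1(u)=0$ and $\Phi=Q^+(u,u)-\na\cdot(J_\beta p\,\mu)$. So \eqref{lin.st} gives $\|G-\mu\|\leq C\ka$, and hence $\beta=\ka/3+O(\ka^2)$. It follows that
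$$
\|\na\cdot(J_\beta p\,\mu)-\ka\psi\mu\|\leq C\ka^2.
$$
The function $\psi$ is orthogonal to $\ker L$. By Lemma \ref{lem.gap}, $G_1=-\mu L^{-1}\psi$ is well defined. It has zero mass and energy, $\|G_1\|<\infty$, and $G_1-\CK G_1=-\psi\mu$.

Given $\delta>0$, choose a symmetric $G_1^\delta\in C_c^\infty$ with zero mass and energy such that $\|G_1^\delta-G_1\|\leq\delta$. Then $u=G-\mu-\ka G_1^\delta$ is a stationary solution of \eqref{lin}, with $m_1(u)=0$ and
$$
\Phi=Q^+(G-\mu,G-\mu)-\na\cdot\big(J_\beta p\,(\mu+\ka G_1^\delta)\big)-\ka(G_1^\delta-\CK G_1^\delta).
$$
This source satisfies $\|\Phi\|\leq C\ka\delta+C_\delta\ka^2$. By \eqref{lin.st},
$$
\limsup_{\ka\to0}\ka^{-1}\|G-\mu-\ka G_1\|\leq C\delta.
$$
As $\delta$ is arbitrary, the expansion of $G$ follows. Finally $\chi(G)=\frac13+\frac13\int\psi\,dG$, which gives \eqref{NS}.
\end{proof}

\end{document}
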